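# Countable dense homogeneous hyperplanes, Bernstein groups and products of filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every infinite-dimensional separable Banach space has a dense hyperplane that is countable dense homogeneous (CDH). This answers the question of Dobrowolski, Krupski and Marciszewski whether there is a non-Polish CDH topological vector space in ZFC. The same method gives a CDH Bernstein subgroup of $2^\omega$ in ZFC, refuting a conjecture of Agostini, Medini and Zdomskyy. It also shows that every product of fewer than $\mathfrak p$ non-meager P-filters is CDH, which completes the proof of a conjecture of Medini and answers a question of Hrušák.

## 1. Introduction

A separable space $X$ is *countable dense homogeneous* (CDH) if for all countable dense $D,D'\subseteq X$ some homeomorphism of $X$ maps $D$ onto $D'$. Filters are proper filters on $\omega$ containing the cofinite sets, viewed as subspaces of $2^\omega$. A *Bernstein set* in $2^\omega$ meets every Cantor subset of $2^\omega$ and contains none. We write $\mathfrak c=2^{\aleph_0}$, and $\mathfrak p$ for the pseudointersection number.

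### Previous results

Hernández-Gutiérrez and Hrušák [7] proved that non-meager P-filters are CDH, and Kunen, Medini and Zdomskyy [9] proved that no other filters are. Whether non-meager P-filters exist in ZFC is a long-standing open problem.

**Vector spaces.** Hernández-Gutiérrez [6] obtained a non-Polish CDH function space from any non-meager P-filter. Dobrowolski, Krupski and Marciszewski [4] proved that every CDH topological vector space is Baire. They noted that if $\omega_1<\mathfrak p$, then the non-metrizable space $\mathbb R^{\omega_1}$ is CDH but not hereditarily Baire. They asked [4, Question 1.2]:

> Does there exist in ZFC a CDH topological vector space which is not Polish?

The question is repeated as [1, Question 1.1].

**Groups.** The first non-Polish metrizable CDH space in ZFC is due to Farah, Hrušák and Martínez Ranero [5]. Agostini, Medini and Zdomskyy [1] found a group with these properties. Their group is meager in itself, and they asked for a Baire example [1, Question 3.5]. Baldwin and Beaudoin [2] had constructed a CDH Bernstein set from a form of Martin's Axiom. For separable metrizable groups, however, [1, Conjecture 4.2] asserts that every Baire CDH group without isolated points contains a Cantor set. This is proved in [1] for groups of index two in their completion.

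**Products.** If $X$ is separable metrizable and $X^\omega$ is CDH, then $X$ is Baire [8], but $X$ need not be Polish [11]. Hrušák asked for which filters $\mathcal F$ and cardinals $\kappa$ the power $\mathcal F^\kappa$ is CDH [6, Question 7.1]. Medini [12, Theorem 5.1] proved that if a product of $\kappa$ filters is CDH, then $\kappa<\mathfrak p$ and every factor is a non-meager P-filter. He conjectured the converse [12, Conjecture 1.3], which for countable $\kappa$ follows from [7].

### New results

All three theorems are proved in ZFC.

**Theorem A.** *Let $E$ be an infinite-dimensional separable Banach space and let $Z$ be a separable metrizable space. There is a dense linear subspace $X\subseteq E$ of codimension one such that $X^\kappa$ is CDH for all $1\le\kappa\le\omega$ and $X$ contains a closed copy of $Z$.*

*If $Z$ is zero-dimensional, then $2^\omega$ has a dense subgroup of index two with the same two properties.*

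A Polish subgroup of a Polish group is closed, so $X$ is not Polish. This answers [4, Question 1.2]. Taking $E=\ell_2$ and $Z=\mathbb Q$ gives a CDH pre-Hilbert space that is not hereditarily Baire. Thus "Baire" cannot be improved to "hereditarily Baire" in the theorems of [4] and [8] quoted above, even for normed spaces.

**Theorem B.** *There is a CDH subgroup of $2^\omega$ that is a Bernstein set.*

Bernstein sets are Baire and have no isolated points. So Theorem B refutes [1, Conjecture 4.2] and answers [1, Question 3.5]. To my knowledge it is also the first ZFC example of a CDH Bernstein set.

**Theorem C.** *A product of fewer than $\mathfrak p$ non-meager P-filters is CDH.*

With Medini's theorem, it follows that $\prod_{i<\kappa}\mathcal F_i$ is CDH if and only if $\kappa<\mathfrak p$ and every $\mathcal F_i$ is a non-meager P-filter.

### Method

The key idea for Theorem C comes from [9, Lemma 7]. There a recursive construction is carried out along all branches of a binary tree at once. Only afterwards is a branch chosen, by Talagrand's characterization of non-meager filters, so that the limit points produced along it stay in the filter.

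We apply this idea to the back-and-forth construction of a homeomorphism $h$. As in [6, 7], the aim is to keep every displacement $h(x)-x$ inside the group. For Theorem C, Talagrand's theorem again selects the branch, and the tree is built with a poset modelled on that of [12, Lemma 4.1]. Theorems A and B use a similar tree, but there is no filter, and we select the branch by counting dimensions (Lemma 4.2). This is what removes the set-theoretic hypotheses.

The count uses two classical tools: almost disjoint families, and sequences that are independent with respect to bounded coefficients (compare [10]). The recursion with forbidden points in Section 6 follows the pattern of [2].

## 2. The back-and-forth construction

Throughout, $E$ is a vector space over a field $\mathbb K$, of one of two kinds.

* **Banach case.** $E$ is an infinite-dimensional separable Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$.
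* **Cantor case.** $E=2^\omega=\mathcal P(\omega)$ with symmetric difference, and $\mathbb K=\mathbb F_2$. We put $\|x\|=2^{-\min x}$ for $x\neq 0$, $\|0\|=0$, $|0|=0$ and $|1|=1$.

In both cases $\|x-y\|$ is a complete metric and $\|\lambda x\|=|\lambda|\|x\|$. From now on, "subspace" means linear subspace, not necessarily closed, and dimension is algebraic dimension.

A *bump* is a Lipschitz function $p:E\to\mathbb K$ with $|p|\le1$. Given a neighbourhood of a point $u$, there is a bump that equals $1$ near $u$ and vanishes outside the neighbourhood. In the Cantor case the bumps are the characteristic functions of clopen sets.

Let $\kappa\ge1$ be a cardinal, and define $\pi:E^\kappa\to E$ by $\pi x=x(0)$. Suppose that $\varphi:E\to E^\kappa$ is continuous and $\pi\varphi$ is $\frac12$-Lipschitz. By the contraction principle, $g=\mathrm{id}+\pi\varphi$ is a bi-Lipschitz bijection of $E$. Hence
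$$h(x)=x+\varphi(\pi x)\tag{1}$$
is a homeomorphism of $E^\kappa$, with inverse $y\mapsto y-\varphi(g^{-1}(\pi y))$, and $\pi h=g\pi$. If a subgroup $P\subseteq E^\kappa$ contains $\varphi[E]$, then $h[P]=P$.

A *good pair* is a pair $(D,D')$ of countable dense subsets of $E^\kappa$ such that $\pi$ is injective on each of them. Fix a good pair, and enumerate both sets in type $\omega$.

Consider a finite or infinite sequence of triples $(p_k,c_k,d_k)$, $k=1,2,\dots$, where $p_k$ is a bump, $c_k\in E^\kappa$ and $d_k\in D$. We call the $c_k$ its *vectors*. Put
$$h_k(x)=x+\sum_{l\le k}p_l(\pi x)c_l,\qquad d_k'=h_k(d_k),$$
with $h_0=\mathrm{id}$. The sequence is an *approximation* if the following hold for each $k$.

* **(a)** The set $\{p_k\ne0\}$ has diameter at most $2^{-k}$, and $\operatorname{Lip}(p_k)\,\|\pi c_k\|\le2^{-k-1}$.
* **(b)** $p_k(\pi d_k)=1$, and $p_k(\pi d_l)=0$ for $l<k$.
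* **(c)** $d_k'\in D'$.
* **(d)** For odd $k$, $d_k$ is the first element of $D\setminus\{d_l:l<k\}$. For even $k$, $d'_k$ is the first element of $D'\setminus\{d'_l:l<k\}$.

By (a), each $h_k$ is a homeomorphism of the form (1). Let $g_k$ be the corresponding homeomorphism of $E$. By (b), $h_k(d_l)=d_l'$ for $l\le k$, and $c_k=d_k'-h_{k-1}(d_k)$. Induction therefore gives
$$c_k\in\operatorname{span}(D\cup D').\tag{2}$$

**Lemma 2.1.** *For every finite approximation $\sigma$ there is $\delta>0$ with the following property. If $O\subseteq\{c\in E^\kappa:\|\pi c\|<\delta\}$ is non-empty and open, then $\sigma$ extends by one term to an approximation whose new vector lies in $O$.*

*Proof.* Let $\sigma$ have length $n$, and put $k=n+1$. If $k$ is odd, let $d\in D$ be the point prescribed by (d), and put $u=\pi d$. If $k$ is even, let $d'\in D'$ be the point prescribed by (d), and put $u=g_n^{-1}(\pi d')$. In either case $u\ne\pi d_l$ for all $l\le n$, because the pair is good and $g_n(\pi d_l)=\pi d_l'$.

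Choose a bump $p$ that equals $1$ on an open set $U\ni u$, vanishes at these points $\pi d_l$, and satisfies $\operatorname{diam}\{p\ne0\}\le2^{-k}$. Choose $\delta>0$ so that $\operatorname{Lip}(p)\delta\le2^{-k-1}$ and the $\delta$-ball about $g_n(u)$ lies in $g_n[U]$.

Let $O$ be given. If $k$ is odd, choose $d'\in D'\cap(h_n(d)+O)$. If $k$ is even, choose $d\in D\cap h_n^{-1}[d'-O]$. In the even case $g_n(\pi d)$ is within $\delta$ of $\pi d'=g_n(u)$, so $\pi d\in U$. Thus $p(\pi d)=1$ in both cases, and $(p,\ d'-h_n(d),\ d)$ is the required term. ∎

Call an infinite approximation *convergent* if $\sum_k\|c_k(i)\|<\infty$ for every $i<\kappa$.

**Lemma 2.2.** *For a convergent approximation, put $\varphi(u)=\sum_kp_k(u)c_k$. Then $\pi\varphi$ is $\frac12$-Lipschitz, and (1) defines a homeomorphism $h$ of $E^\kappa$ with $h[D]=D'$.*

*Proof.* The series converges uniformly in each coordinate, so $\varphi$ is continuous. The Lipschitz bound follows from (a). By (b), $h(d_k)=d_k'$ for all $k$. By (c) and (d), the $d_k$ enumerate $D$ and the $d_k'$ enumerate $D'$. ∎

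## 3. Products of filters: proof of Theorem C

We work in the Cantor case and use three known facts.

* If $\mathcal I$ is the dual ideal of a non-meager filter, then every infinite family of pairwise disjoint finite sets has an infinite subfamily whose union is in $\mathcal I$ (Talagrand [13]; see [12, Lemma 3.1]).
* A countable product of non-meager P-filters is homeomorphic to a non-meager P-filter (essentially due to Shelah; see [12, Proposition 3.3]).
* Given fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset, some filter on the poset meets them all (Bell [3]).

Let $1\le\kappa<\mathfrak p$. By taking complements, we may replace the product of filters by the product $P=\prod_{i<\kappa}\mathcal I_i$ of their dual ideals. This is a dense subgroup of $E^\kappa$, and it is separable because $\kappa\le\mathfrak c$.

Let $D,D'\subseteq P$ be countable and dense. Some countable set of coordinates separates the points of $D\cup D'$. By the second fact we may merge these coordinates into a single one and reindex. So we may assume that $(D,D')$ is a good pair.

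The group $\Gamma=\operatorname{span}(D\cup D')\subseteq P$ is countable. For each $i$, the P-property gives $z_i\in\mathcal I_i$ such that $c(i)\setminus z_i$ is finite for all $c\in\Gamma$.

**The tree.** A *stem of height $n$* consists of natural numbers $k_0<\dots<k_n$ and finite approximations $\sigma_s$ for $s\in2^{\le n}$. We require that $\sigma_\emptyset$ is empty and that, for $|s|<n$:

* $\sigma_{s^\frown0}=\sigma_s$;
* $\sigma_{s^\frown1}$ extends $\sigma_s$ by one term, whose vector we denote by $c_s$.

There are only countably many bumps, so by (2) there are only countably many stems.

A *condition* is a stem together with a finite set $F\subseteq\kappa$. A condition of height $n'$ with finite set $F'$ extends one of height $n$ with finite set $F$ if its stem extends the given stem, $F'\supseteq F$, and
$$c_s(i)\cap[0,k_m)=\emptyset,\qquad c_s(i)\subseteq z_i\cup[k_m,k_{m+1})\tag{3}$$
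whenever $n\le m<n'$, $s\in2^m$ and $i\in F$. This is a partial order. Finitely many conditions with the same stem have a common extension, so it is $\sigma$-centered.

For each $i$, the conditions with $i\in F$ are dense. Also, every condition of height $n$ has an extension of height $n+1$. To see this, apply Lemma 2.1 to each $\sigma_s$, $s\in 2^n$, with
$$O=\{c: c(i)\cap[0,r)=\emptyset\text{ for all }i\in F\cup\{0\}\}$$
and $r\ge k_n$ sufficiently large. Then choose $k_{n+1}>k_n$ above all the finite sets $c_s(i)\setminus z_i$, for $s\in2^n$ and $i\in F$.

Bell's theorem now gives $(k_m)_{m\in\omega}$ and $(\sigma_s)_{s\in2^{<\omega}}$ such that, for each $i<\kappa$, (3) holds for all sufficiently large $m$ and all $s\in2^m$.

**The branch.** For $J\subseteq\omega$ put $w_J=\bigcup_{m\in J}[k_m,k_{m+1})$. Using Talagrand's theorem and $\kappa<\mathfrak p$, recursively choose infinite sets $J_i$, $i<\kappa$, decreasing modulo finite sets, with $w_{J_i}\in\mathcal I_i$. Let $J$ be an infinite pseudointersection of them. Then $w_J\in\mathcal I_i$ for all $i$.

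Let $t\in2^\omega$ be the characteristic function of $J$. The union of the $\sigma_{t\restriction m}$ is an infinite approximation whose vectors are $c_{t\restriction m}$, $m\in J$. It is convergent by the first part of (3). By the second part of (3), and because $\Gamma\subseteq P$,
$$\bigcup_{m\in J}c_{t\restriction m}(i)\in\mathcal I_i\qquad\text{for every } i<\kappa .$$
Let $\varphi$ and $h$ be given by Lemma 2.2. For every $u$, the set $\varphi(u)(i)$ is contained in the displayed union. Hence $\varphi[E]\subseteq P$. Therefore $h[P]=P$ and $h[D]=D'$. ∎

## 4. Choosing a branch without a filter

We return to both cases. Fix a closed subspace $L\subseteq E$ of infinite codimension.

**Lemma 4.1.** *There are non-empty open sets $O_j\subseteq\{x\in E:\|x\|\le2^{-j}\}$, $j\in\omega$, with the following property. If $B\subseteq\omega$, $a_j\in O_j$ for $j\in B$, and $(\lambda_j)_{j\in B}$ is a bounded family of scalars with $\sum_{j\in B}\lambda_ja_j\in L$, then all $\lambda_j$ are zero.*

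*Proof.* *Banach case.* Since $E/L$ is infinite-dimensional, there are vectors $e_j$ and norm-one functionals $e_j^*$ vanishing on $L$ such that $e_j^*(e_j)=1$ and $e_i^*(e_j)=0$ for $i\ne j$. Put
$$\varepsilon_j=\frac{2^{-j}}{1+\|e_j\|},\qquad O_j=\{\varepsilon_j(e_j+r):\|r\|<2^{-j-2}\}.$$
Write $a_j=\varepsilon_j(e_j+r_j)$ and $\mu_j=\lambda_j\varepsilon_j$. For $i\in B$, applying $e_i^*$ to the sum gives $\mu_i=-\sum_j\mu_je_i^*(r_j)$. Hence $\sup|\mu_j|\le\frac12\sup|\mu_j|<\infty$, so all $\mu_j$ vanish.

*Cantor case.* Infinitely many integers are not of the form $\min x$ with $x\in L\setminus\{0\}$. Otherwise, by repeatedly cancelling the least element, we could write every $x$ with $\min x$ sufficiently large as a convergent sum of elements of $L$. Since $L$ is closed, it would have finite codimension.

List these integers as $m_0<m_1<\cdots$ and put $O_j=\{x\neq 0:\min x=m_j\}$. If $j$ is least with $\lambda_j\ne0$, the sum has minimum $m_j$, so it is not in $L$. ∎

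Fix such sets $O_j$. A *selection* is a family $a=(a_j)_{j\in B}$ with $B\subseteq\omega$ infinite and $a_j\in O_j$. Put
$$M(a)=\Big\{\sum_{j\in B}\lambda_ja_j:(\lambda_j)\text{ bounded}\Big\},\qquad N(a)=\operatorname{span}\{a_j:j\in B\}.$$
By Lemma 4.1, an element of $M(a)$ determines its coefficients. It belongs to $N(a)$ exactly when only finitely many of them are non-zero. If $B\subseteq A$, we call $M(a)$ an *$A$-space*.

Let $A\subseteq\omega$ be infinite. A subspace $V$ is *$A$-small* if it is an algebraic sum
$$V=L+W+\sum_{\beta\in I}M_\beta ,$$
where $\dim W<\mathfrak c$, $|I|<\mathfrak c$, each $M_\beta$ is an $A_\beta$-space, and the sets $A$ and $A_\beta$ $(\beta\in I)$ are pairwise almost disjoint.

The next lemma takes the place of Talagrand's theorem.

**Lemma 4.2.** *Let $V$ be $A$-small, and let $a$ be a selection with domain $B\subseteq A$. Let $B_t$, $t\in2^\omega$, be pairwise almost disjoint infinite subsets of $B$. Then for some $t$,*
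$$M(a\restriction B_t)\cap V\subseteq N(a\restriction B_t).$$

*Proof.* First consider $V_0=L+W_0+M_{\beta_1}+\dots+M_{\beta_r}$, where $W_0\subseteq W$ is finite-dimensional and the $\beta_l$ are distinct. Delete finitely many terms from $a$ and from the selections defining the $M_{\beta_l}$, so that their domains become pairwise disjoint. This gives subspaces $M'\subseteq M(a)$ and $M_l'\subseteq M_{\beta_l}$ of finite codimension.

The space $V'=L+M_1'+\dots+M_r'$ has finite codimension in $V_0$. Lemma 4.1, applied to the union of the shortened selections, gives $M'\cap V'=\{0\}$. So the natural map
$$M(a)\cap V_0\longrightarrow M(a)/M'\oplus V_0/V'$$
is injective, and $M(a)\cap V_0$ is finite-dimensional.

Since $V$ is the union of fewer than $\mathfrak c$ such spaces $V_0$, we have $\dim(M(a)\cap V)<\mathfrak c$.

Suppose the conclusion fails. Then for each $t$ there is $x_t\in M(a)\cap V$ whose coefficient sequence has infinite support contained in $B_t$. These supports are almost disjoint, so the $\mathfrak c$ vectors $x_t$ are linearly independent. This is a contradiction. ∎

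**Proposition 4.3.** *Let $1\le\kappa\le\omega$, let $(D,D')$ be a good pair in $E^\kappa$, and let $V$ be $A$-small. There are a convergent approximation $(p_k,c_k,d_k)_{k\ge1}$ and a selection $a$ with domain contained in $A$ such that:*

1. *$a$ lists, without repetition, the vectors $c_k(i)$ with $k\ge1$ and $i<\min(k,\kappa)$;*
2. *$M(a)\cap V\subseteq N(a)$.*

*Moreover, let $S\subseteq E$ be the span of all coordinates of points of $D\cup D'$, and let $\varphi$ be as in Lemma 2.2. Then $N(a)\subseteq S$ and $\varphi[E]\subseteq(S+M(a))^\kappa$.*

*Proof.* We build approximations $\sigma_s$ of length $|s|$ for $s\in2^{<\omega}$, treating the nodes one at a time in order of length. At a non-empty node $s$, take the number $\delta$ that Lemma 2.1 assigns to the approximation at its predecessor. Choose distinct indices
$$j(s,i)\in A\qquad(i<\min(|s|,\kappa)),$$
none used before, with $2^{-j(s,0)}<\delta$. Lemma 2.1 gives a one-term extension $\sigma_s$ whose new vector $c_s$ satisfies $c_s(i)\in O_{j(s,i)}$ for these $i$.

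Putting $b_{j(s,i)}=c_s(i)$ defines a single selection $b$. For $t\in2^\omega$, let $B_t$ be the set of indices used at nodes of the branch $t$. These sets are infinite and pairwise almost disjoint. Choose $t$ by Lemma 4.2, and take $a=b\restriction B_t$ and the approximation $\bigcup_n\sigma_{t\restriction n}$. Then 1 and 2 hold.

For fixed $i$, the vectors $c_k(i)$ with $k>i$ lie in sets $O_j$ with distinct indices, so the approximation is convergent. By (2), every $c_k(i)$ is in $S$. Hence $N(a)\subseteq S$, and
$$\varphi(u)(i)=\sum_{k\le i}p_k(u)c_k(i)+\sum_{k>i}p_k(u)c_k(i)\in S+M(a).\qquad∎$$

For the rest of the paper, fix pairwise almost disjoint infinite sets $A_\alpha\subseteq\omega$, $\alpha<\mathfrak c$.

## 5. Hyperplanes: proof of Theorem A

We prove a more general statement first.

**Theorem 5.1.** *Let $L\subseteq E$ be a closed subspace of infinite codimension, and let $Y$ be any subspace of $L$. There is a dense subspace $X\subseteq E$ such that $X\cap L=Y$, $X+L=E$, and $X^\kappa$ is CDH for all $1\le\kappa\le\omega$.*

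*Proof.* List as $(\kappa_\alpha,D_\alpha,D'_\alpha)$, $\alpha<\mathfrak c$, all triples in which $1\le\kappa_\alpha\le\omega$ and $(D_\alpha,D_\alpha')$ is a good pair in $E^{\kappa_\alpha}$. Let $S_\alpha$ be the span of the coordinates of the points of $D_\alpha\cup D'_\alpha$. It has countable dimension.

**The recursion.** We construct increasing subspaces
$$X_\alpha=Y+W_\alpha+\sum_{\beta<\alpha}M_\beta\qquad\text{with}\qquad X_\alpha\cap L=Y,$$
where $\dim W_\alpha\le|\alpha|+\omega$ and each $M_\beta$ is either $\{0\}$ or an $A_\beta$-space.

The sum of $L$ and a finite-dimensional subspace is closed and nowhere dense. So there is a dense sequence in $E$ that is linearly independent modulo $L$. Let $W_0$ be its span. At limit stages take unions.

Given $X_\alpha$, choose a subspace $T$ of countable dimension with
$$X_\alpha+L+S_\alpha=(X_\alpha+L)\oplus T.$$
Put $X_\alpha'=X_\alpha+T$ and $V_\alpha=X_\alpha'+L$. Then $X_\alpha'\cap L=Y$, $S_\alpha\subseteq V_\alpha$, and $V_\alpha$ is $A_\alpha$-small.

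If $S_\alpha\not\subseteq X_\alpha'$, put $M_\alpha=\{0\}$. Otherwise call $\alpha$ *active*, and apply Proposition 4.3 to $(D_\alpha,D'_\alpha)$, $V_\alpha$ and $A_\alpha$. With Lemma 2.2, this gives an $A_\alpha$-space $M_\alpha$ and a homeomorphism $h_\alpha$ of $E^{\kappa_\alpha}$ such that
$$M_\alpha\cap V_\alpha\subseteq S_\alpha,\qquad h_\alpha[D_\alpha]=D_\alpha',\qquad h_\alpha(x)-x\in(S_\alpha+M_\alpha)^{\kappa_\alpha}\ \text{ for all }x.\tag{4}$$

In either case put $X_{\alpha+1}=X_\alpha'+M_\alpha$. If $x+m\in L$ with $x\in X_\alpha'$ and $m\in M_\alpha$, then $m\in M_\alpha\cap V_\alpha\subseteq X'_\alpha$. Hence $x+m\in X'_\alpha\cap L=Y$, and the recursion continues.

Let $X=\bigcup_\alpha X_\alpha$. It is dense and $X\cap L=Y$. Every vector of $E$ lies in some $S_\alpha$, so $X+L=E$.

**Good pairs.** Suppose $D_\alpha\cup D_\alpha'\subseteq X^{\kappa_\alpha}$. Then
$$S_\alpha\subseteq X\cap(X_\alpha'+L)=X_\alpha'+(X\cap L)=X_\alpha',$$
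so $\alpha$ was active. By (4), $h_\alpha$ restricts to a homeomorphism of $X^{\kappa_\alpha}$ taking $D_\alpha$ onto $D_\alpha'$. For $\kappa=1$ every pair of countable dense sets is good, so $X$ is CDH.

**Arbitrary pairs.** Let $2\le\kappa\le\omega$, and let $D,D'\subseteq X^\kappa$ be countable and dense. It suffices to move them to a good pair by a homeomorphism of $X^\kappa$.

The space $X$ contains a non-discrete subspace $H$ that is closed in $E$. In the Banach case take a line. In the Cantor case take $M_\alpha$ for an active $\alpha$, which is compact and infinite.

Write $E^\kappa=E\times R$, where $R=E^{\kappa\setminus\{0\}}$. Let $\Psi$ be the complete metric space of bounded continuous maps $R\to H$ with the supremum metric. For distinct $(u,y),(u',y')\in D\cup D'$, the set
$$\{\psi\in\Psi:u+\psi(y)\ne u'+\psi(y')\}$$
is open. It is also dense. If $y=y'$, it is all of $\Psi$. Otherwise take a continuous $q:R\to\mathbb K$ with $|q|\le1$, $q(y)=1$ and $q(y')=0$. Any $\psi$ outside the set is moved into it by adding $q(\cdot)v$, where $v\in H\setminus\{0\}$ is arbitrarily small.

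By Baire's theorem, some $\psi$ lies in all these sets. The homeomorphism $(u,y)\mapsto(u+\psi(y),y)$ maps $X^\kappa$ onto itself and takes $(D,D')$ to a good pair. ∎

**Proof of Theorem A.** Choose a closed subspace $L$ of infinite codimension and vectors $b_j\in L$ with $\|b_j\|\le2^{-j}$, such that $\sum\lambda_jb_j\ne0$ for every non-zero bounded sequence $(\lambda_j)$. In the Banach case, take a biorthogonal sequence $(e_j,e_j^*)$, put $L=\bigcap_j\ker e^*_{2j+1}$, and let $b_j$ be a small non-zero multiple of $e_{2j}$. In the Cantor case, let $L$ consist of all sets of even numbers, and put $b_j=\{2j\}$.

Let $Q=[0,1]^\omega$ in the Banach case and $Q=\mathbb F_2^\omega$ in the Cantor case. We may regard $Z$ as a proper subset of $Q$. Let $q_j:Q\to\mathbb K$, $j\in\omega$, list all monomials in the coordinate functions, including $1$. Define a continuous map $\iota:Q\to L$ by
$$\iota(z)=\sum_jq_j(z)b_j .$$

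Suppose $\sum_{l=1}^r\gamma_l\iota(z_l)=0$ with the $z_l$ distinct. Then $\sum_l\gamma_lq(z_l)=0$ for every monomial $q$, and so for every polynomial $q$. Polynomials interpolate arbitrary values on finite sets, so all $\gamma_l$ vanish. Thus $\iota$ is an embedding of the compact space $Q$ with linearly independent range.

Choose a linear functional $f:L\to\mathbb K$, not necessarily continuous, that is $0$ on $\iota[Z]$ and $1$ on $\iota[Q\setminus Z]$. Apply Theorem 5.1 with $Y=\ker f$. Then $E/X\cong L/Y$ is one-dimensional, and $\iota[Z]=X\cap\iota[Q]$ is closed in $X$. ∎

**Corollary 5.2.** *Every separable normed space $Y$ is linearly isometric to a closed subspace of a CDH normed space. If $Y$ is pre-Hilbert, the larger space can be taken pre-Hilbert.*

*Proof.* Apply Theorem 5.1 with $L$ the completion of $Y$ and $E=L\oplus_2\ell_2$. ∎

## 6. A Bernstein group: proof of Theorem B

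We work in the Cantor case with $L=\{0\}$ and $\kappa=1$. The metric is an ultrametric, so a finite sum of $r$-Lipschitz maps is $r$-Lipschitz.

Apply Proposition 4.3 to countable dense sets $D,D'$ and an $A$-small space $V$. We obtain a homeomorphism $h=\mathrm{id}+\varphi$ with $h[D]=D'$, where $\varphi=\sum_kp_kc_k$, and spaces $M=M(a)$ and $N=N(a)\subseteq\operatorname{span}(D\cup D')$. Put
$$R=\{u\in E:p_k(u)=1\text{ for infinitely many }k\}.$$
These objects have the following properties.

* **(P1)** $\varphi$ is $\frac12$-Lipschitz, and hence $h$ is an isometry.
* **(P2)** If $u\notin R$, then $\varphi(u)\in N$.
* **(P3)** If $u_1,\dots,u_r\in R$ are distinct and $r\ge1$, then $\sum_l\varphi(u_l)\in M\setminus V$.

Only (P3) needs proof. By (a), for large $k$ the set $\{p_k=1\}$ contains at most one $u_l$. So infinitely many $c_k$ have coefficient $1$ in the sum. The sum therefore lies in $M\setminus N$, and $M\cap V\subseteq N$.

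**Set-up.** List all pairs of countable dense subsets of $E$ as $(D_\alpha,D_\alpha')$ and all Cantor subsets of $E$ as $C_\alpha$, for $\alpha<\mathfrak c$. We construct increasing subgroups $G_\alpha$ and increasing sets $Z_\alpha$ of forbidden points, with
$$G_\alpha\cap Z_\alpha=\emptyset,\qquad |G_\alpha|,|Z_\alpha|\le|\alpha|+\omega .$$
Start with $G_0=\{0\}$ and $Z_0=\emptyset$, and take unions at limit stages.

Some stages $\beta$ will be *active*. At such a stage we obtain $h_\beta,\varphi_\beta,M_\beta,N_\beta,R_\beta$ as above, using $A_\beta$ and a space $V_\beta$ that contains all earlier $M_\gamma$. We maintain the following requirement:

> For every active $\beta<\alpha$, the group $G_\alpha$ contains $N_\beta$ and is invariant under $h_\beta$ and $h_\beta^{-1}$.

An *atom of stage $\beta$* is a pair $(\beta,u)$ with $\beta$ active and $u\in R_\beta$. For a finite set $F$ of atoms put
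$$\Sigma F=\sum_{(\beta,u)\in F}\varphi_\beta(u).$$
If $F\ne\emptyset$, then (P3) at the largest stage occurring in $F$ shows that $\Sigma F\ne0$. Taking symmetric differences, we see that $\Sigma F$ determines $F$.

**Stage $\alpha$.** Choose a subgroup $W\supseteq G_\alpha\cup Z_\alpha\cup D_\alpha\cup D_\alpha'$ of size at most $|\alpha|+\omega$ such that:

* **(i)** $h_\beta[W]\subseteq W$ for every active $\beta<\alpha$;
* **(ii)** if $F$ is a finite set of atoms of stages below $\alpha$ and $\Sigma F\in W$, then $u\in W$ for every $(\beta,u)\in F$.

Since $\Sigma F$ determines $F$, such a $W$ is obtained by closing off in $\omega$ steps.

Declare $\alpha$ active if $D_\alpha\cup D_\alpha'\subseteq G_\alpha$. In that case apply Proposition 4.3 to this pair and the $A_\alpha$-small space
$$V_\alpha=W+\sum\{M_\beta:\beta<\alpha\text{ active}\}.$$
Note that then $N_\alpha\subseteq G_\alpha$. In either case, let $I$ be the set of active stages $\beta\le\alpha$.

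Let $\mathcal T$ be the smallest family of maps $E\to E$ that contains the identity and the constants from $G_\alpha$, and is closed under sums and under $\tau\mapsto h_\beta^{\pm1}\circ\tau$ for $\beta\in I$. Then $|\mathcal T|\le|\alpha|+\omega$, and all members of $\mathcal T$ are $1$-Lipschitz. Consider the maps
$$x\longmapsto x+g+\sum_{l=1}^r\varphi_{\beta_l}(\tau_l(x))\qquad(g\in G_\alpha,\ r\ge0,\ \beta_l\in I,\ \tau_l\in\mathcal T).\tag{5}$$
Each is the identity plus a $\frac12$-Lipschitz map, so each is injective. There are at most $|\alpha|+\omega$ of them. We can therefore choose $z\in C_\alpha$ that none of them sends into $W$. Put
$$G_{\alpha+1}=\{\tau(z):\tau\in\mathcal T\}.$$
This is the smallest subgroup that contains $G_\alpha\cup\{z\}$ and is invariant under $h_\beta^{\pm1}$ for all $\beta\in I$.

**Claim.** $G_{\alpha+1}\cap W=G_\alpha$.

*Proof.* Let $H_0=G_\alpha+\{0,z\}$. Let $H_{n+1}$ be the group generated by $H_n$ and all $\varphi_\beta(u)$ such that
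$$\beta\in I,\quad\text{and}\quad u\in H_n\ \text{ or }\ h_\beta(u)\in H_n.\tag{6}$$
Since $\varphi_\beta(u)=u+h_\beta(u)$, we have $\bigcup_nH_n=G_{\alpha+1}$. We show by induction that $H_n\cap W=G_\alpha$. For $n=0$ this follows from the choice of $z$.

Let $w\in H_{n+1}\cap W$. By (P2), and because $N_\beta\subseteq G_\alpha$ for $\beta\in I$, we can write
$$w=\varepsilon z+g+\Sigma F,$$
where $\varepsilon\in\{0,1\}$, $g\in G_\alpha$, and $F$ is a finite set of atoms satisfying (6).

Every $u$ occurring in $F$ lies in $G_{\alpha+1}$, so it has the form $\tau(z)$ with $\tau\in\mathcal T$. If $\varepsilon=1$, then $w$ is the value at $z$ of a map (5), contrary to the choice of $z$. Hence $\varepsilon=0$ and $\Sigma F\in W$.

If $F$ contained atoms of stage $\alpha$, their contribution to $\Sigma F$ would lie in $V_\alpha$, contradicting (P3). So all atoms of $F$ have stages below $\alpha$.

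Let $(\beta,u)\in F$. By (ii) and (i), both $u$ and $h_\beta(u)$ lie in $W$. By (6) and the induction hypothesis, one of them lies in $G_\alpha$. Since $G_\alpha$ is invariant under $h_\beta^{\pm1}$, both do. Hence $\varphi_\beta(u)\in G_\alpha$, and it follows that $w\in G_\alpha$. This proves the Claim.

Choose $y\in C_\alpha\setminus G_{\alpha+1}$ and put $Z_{\alpha+1}=(W\setminus G_\alpha)\cup\{y\}$. This set contains $Z_\alpha$, and by the Claim it is disjoint from $G_{\alpha+1}$. This completes stage $\alpha$.

**Conclusion.** Let $G=\bigcup_{\alpha<\mathfrak c}G_\alpha$. It is disjoint from every $Z_\alpha$. Each $C_\alpha$ meets both $G$ and its complement, so $G$ is a Bernstein set. In particular, $G$ is dense in $E$.

Any pair of countable dense subsets of $G$ is therefore $(D_\alpha,D_\alpha')$ for some $\alpha$. The group $W$ chosen at that stage contains both sets, and $W\setminus G_\alpha$ is disjoint from $G$. Hence $D_\alpha\cup D'_\alpha\subseteq G_\alpha$, and $\alpha$ was active. Then $h_\alpha[G]=G$ and $h_\alpha[D_\alpha]=D_\alpha'$. So $G$ is CDH, and the required homeomorphisms can even be chosen to be isometries. ∎
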